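\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Planarity and the sound of crumpling paper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crumpling paper emits pulses whose energies follow a power law $p(E)\propto E^{-\alpha}$, with measured exponents of 1.3--1.6 and no apparent dependence on facet size. We derive such behavior for a pinned elastic network, taking the pulse energy to be the squared slip summed over the sheet. In the Brownian force model, every connected planar network with comparable areas and couplings has $9/7\le\alpha\le4/3$, and both limits are attained. Without planarity the upper limit is $3/2$. For a uniform membrane of flat triangular facets $\alpha=4/3$, and even the amplitude of the power law is independent of the crease pattern. The bound $\alpha\le4/3$ survives for arbitrary bounded pinning in a steady state. These results are theorems about a model. They agree with the exponents 1.30--1.32 measured in cylindrical crumpling, but do not explain the value 1.59 found for hand-crumpled sheets.
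\end{abstract}
\maketitle

A candy wrapper opened in a quiet theater is heard as a string of separate clicks, a few of them far louder than the rest. Houle and Sethna recorded such pulses from paper and found a power law in energy over about two decades \cite{HS}. The distribution showed no systematic change with time, with the size of the sheet, or with the spacing of a grid folded into it. They left the exponent unexplained, and suggested that facet size matters little because the energy of a ridge grows only as the cube root of its length \cite{ridges}.

Power laws have also been found in Mylar, with $\alpha=1.0$--$1.2$ \cite{KL}, and in other plastic sheets \cite{Mendes}. Crumpling is now a standard example of crackling noise \cite{SDM}. Recent experiments describe a crumpled sheet as a network of coupled bistable elements which give way in cascades \cite{Shohat1,Shohat2}.

The usual theory of such cascades follows a single coordinate in a Brownian force landscape \cite{ABBM}. It gives the exponent $4/3$ for the time integral of the squared velocity \cite{LeBlanc,Salje}, but it contains no facets, and its energy refers to a time-resolved avalanche rather than an impulsive pulse. Its spatial extension is the Brownian force model \cite{DLW,LW}, for which Thiery, Le Doussal and Wiese found the joint law of all the slips with an arbitrary elastic matrix \cite{TLW}. On a regular lattice, the exponents below can be guessed by dimensional analysis from the known roughness exponent $4-d$ of that model. A crease network is not a regular lattice, and we know of no earlier result which fixes or bounds the energy exponent uniformly over such networks. That is our purpose here.

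We represent the sheet by a finite connected network. Node $x$ has area $a_x$ and displacement $u_x$, and nodes are joined by symmetric couplings $J_{xy}\ge0$. We write
\[
(Lu)_x=\frac1{a_x}\sum_yJ_{xy}(u_x-u_y),\qquad
\langle u,v\rangle=\sum_xa_x\bar u_xv_x,\qquad
D(u)=\langle u,Lu\rangle .
\]
The total area is $\Omega$, and $\gamma$ is the largest of the sums $J_x=\sum_yJ_{xy}$. The network is {\it planar} if the graph of nonzero couplings is planar, as it is for a sheet or a cylinder without self-contact.

Under a load $f$ per unit area, the net force on node $x$ is
\[
a_x[f-(Lu)_x]-\sqrt{2\sigma a_x}\,B_x(u_x),
\]
where the $B_x$ are independent standard Brownian motions. Starting from $u=0$, we raise $f$ slowly and let each node advance while its force is positive. A {\it pulse} is a jump $S\ge0$ of the vector $u$. Its volume and energy are
\begin{equation}
V=\langle1,S\rangle,\qquad E=\|S\|^2=\sum_xa_xS_x^2 .
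\end{equation}
This choice of $E$ is a physical assumption. The pulses of Ref.~\cite{HS} are impulsive, with a ring-down independent of their energy. We therefore suppose that each patch rings with amplitude proportional to its slip and that the patches radiate incoherently.

Let $\nu$ be the measure giving the mean number of pulses per unit of total applied force, and let $N(\ep)=\nu(E>\ep)$. The law $p(E)\propto E^{-\alpha}$ corresponds to $N\propto\ep^{1-\alpha}$. An irregular network need not have a single exponent, so we state our four results as bounds on $N$. Below, $c$ and $C$ are positive constants which may change from line to line.

{\bf I.} {\it For every planar network,
\begin{equation}
N(\ep)\ge c\,(\gamma\sigma\ep)^{-1/3}
\qquad\text{when}\qquad
Ca_{\max}^3\le\gamma^4\ep/\sigma^2\le c\,\Omega^3 .
\label{I}
\end{equation}
The constants are pure numbers, independent of the areas and the couplings.}

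{\bf II.} {\it Suppose that the areas agree within a factor $M$ and that every nonzero coupling is at least $\gamma/M$. Use units with $a_{\min}=\gamma=\sigma=1$, and let the constants depend on $M$. Then, whether or not the network is planar,
\begin{equation}
c\,\ep^{-1/2}\le N(\ep)\le C\ep^{-2/7}\qquad(1\le\ep\le c\,\Omega^7).
\label{II}
\end{equation}
Together with I, this gives $9/7\le\alpha\le4/3$ for planar networks and $9/7\le\alpha\le3/2$ in general. A chain, a square grid and a five-dimensional grid attain $9/7$, $4/3$ and $3/2$. A network of spectral dimension $d<4$, in the sense of Eq.~(\ref{heat}) below, has $\alpha=1+2/(8-d)$.}

For the third result we take a square membrane of side $W$ and tension $T$, creased into flat triangular facets. The nodes are the vertices, $a_x$ is one third of the area of the adjoining facets, and $D(u)=T\int|\nabla u|^2$ for the piecewise linear interpolant of $u$. This gives the usual cotangent couplings \cite{PP}. We require them to be nonnegative, as they are if no facet is obtuse. Let $\ell$ be the largest diameter of a circle circumscribing a facet. The facets may otherwise be arbitrarily thin and arbitrarily unequal.

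{\bf III.} {\it There is a number $A$, with $0<A<\infty$, such that
\begin{equation}
N(\ep)=\big[A+o(1)\big](T\sigma\ep)^{-1/3}
\qquad\text{as}\quad \ell/R\to0,\quad W/R\to\infty,
\label{III}
\end{equation}
where $R=(T^4\ep/\sigma^2)^{1/6}$. The convergence is uniform over all crease patterns.}

The fourth result abandons Brownian pinning. Let the elastic operator be $K(L)=m^2+b_1L+b_2L^2$, with nonnegative coefficients that are not all zero, and allow any dynamics with two properties.

(a) At rest, the unbalanced force $|f_x-(K(L)u)_x|$ is at most $F$ at every node.

(b) The sheet moves only by pulses and is in a steady state. That is, there are measures $\nu_x$ such that raising the load by any pattern $g\ge0$ produces pulses with mean measure $\sum_xa_xg_x\nu_x$. We put $\nu=\sum_xa_x\nu_x/\Omega$.

{\bf IV.} {\it On every planar network satisfying (a) and (b), for each area $t$ with $Ca_{\max}\le t\le\Omega$,
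\begin{equation}
\int_0^yN(s^2)\,ds\ge\frac{c\,y}{Ft},\qquad y=\frac{F\sqrt t}{K(\gamma/t)} .
\label{IV}
\end{equation}
The constants are pure numbers.}

When tension dominates, $y\propto t^{3/2}$ and the right side of (\ref{IV}) grows as $y^{1/3}$. When bending dominates, $y\propto t^{5/2}$ and it grows as $y^{3/5}$. A bound $N\le C(1+\ep)^{1-\alpha}$ which persists as this range grows therefore requires $\alpha\le4/3$ for a membrane and $\alpha\le6/5$ for a plate.

To prove I--III we start from the known solution of the Brownian force model \cite{DLW,TLW}, which we recall in order to include unequal areas. Let $\tau_x(b)$ be the first $s$ at which $J_xs+\sqrt{2\sigma a_x}B_x(s)$ reaches $b$. This process has stationary independent increments, and the mean of $e^{-q\tau_x(b)}$ is $e^{-b\psi_x(q)}$, where $J_x\psi_x+\sigma a_x\psi_x^2=q$.

The resting state $u(f)$ is the limit of the iteration $u_x\leftarrow\tau_x(a_xf+\sum_yJ_{xy}u_y)$, started from zero. Each round uses fresh increments of the $\tau_x$. Averaging round by round shows that, for $g\ge0$, the mean of $e^{-\langle g,u(f)\rangle}$ is $e^{-f\langle1,v\rangle}$. Here $v$ is the limit of $v_x\leftarrow\psi_x(a_xg_x+\sum_yJ_{xy}v_y)$, also started from zero.

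At rest all forces vanish and the landscapes ahead are unexplored, so $u(f)$ itself has stationary independent increments. Since $v\le(\max g/\sigma)^{1/2}$, it is finite and moves only by jumps. The pulses thus form a Poisson process, whose statistics do not change with time, and
\begin{equation}
\nu\big[1-e^{-\langle g,S\rangle}\big]=\frac{\langle1,v\rangle}{\Omega},
\qquad Lv+\sigma v^2=g .
\label{inst}
\end{equation}
Equation (\ref{inst}) shows how to change units. If areas are measured in units of $R^2$ and couplings in units of $T$, then $\sigma$ becomes one when
\begin{equation}
E=\frac{\sigma^2R^6}{T^4}E',\qquad \nu=\frac{T}{\sigma R^2}\,\nu' .
\label{scale}
\end{equation}

For constant $g=\kappa^2/4\sigma$ the solution is $v=\kappa/2\sigma$. Hence $V$ has the density $(4\pi\sigma)^{-1/2}V^{-3/2}$ on every network. We define
\[
\nu_\kappa[Y]=\nu\big[Ye^{-\kappa^2V/4\sigma}\big],\qquad G=(L+\kappa)^{-1}.
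\]
Adding $h$ to $g$ changes $v$ by an amount $w$ satisfying $w=Gh-\sigma G(w^2)$. Expanding in $h$ gives
\begin{equation}
\nu_\kappa\Big[\prod_{j=1}^n\sum_xa_xh_j(x)S_x\Big]
=\frac{(2\sigma)^{n-1}}{\Omega}\sum_{\mathcal T}\langle1,\mathcal T(h_1,\dots,h_n)\rangle .
\label{tree}
\end{equation}
The sum runs over the $(2n-3)!!$ rooted binary trees with labeled leaves. To evaluate $\mathcal T$, put $h_j$ on leaf $j$, apply $G$ along every edge including the root edge, and multiply pointwise at each branching. In particular, for any symmetric operator $Q$,
\begin{equation}
\nu_\kappa[V]=\frac1\kappa,\qquad
\nu_\kappa[V^2]=\frac{2\sigma}{\kappa^3},\qquad
\nu_\kappa\big[\langle S,QS\rangle\big]=\frac{2\sigma}{\kappa\Omega}\Tr(QG^2).
\label{mom}
\end{equation}

Two inequalities turn these moments into tail estimates. For the first, we count all pulses with $V>4\sigma/\kappa^2$ and apply Markov's inequality to the rest:
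\begin{equation}
N(\ep)\le\frac\kappa\sigma+\frac{6\sigma}{\kappa\ep}\,\frac{\Tr G^2}{\Omega}.
\label{up}
\end{equation}
For the second, let $j=1$ or $2$ and let $Z$ be a function of the pulse. Then
\begin{equation}
0\le Z\le V^j,\quad\nu_\kappa[Z]\ge b\,\nu_\kappa[V^j]
\quad\Longrightarrow\quad
\nu\big(Z>c\,(\sigma/\kappa^2)^j\big)\ge c\,\kappa/\sigma ,
\label{low}
\end{equation}
with $c$ depending only on $b>0$.

To see this, normalize $V^jd\nu_\kappa$ to a probability measure. The ratio $Z/V^j$ lies in $[0,1]$ and has mean at least $b$, so it exceeds $b/2$ with probability at least $b/2$. The variable $\kappa^2V/4\sigma$ has a gamma distribution of index $j-\frac12$, so it exceeds some $\delta(b)>0$ with probability at least $1-b/4$. Both events occur together with probability at least $b/4$. The weight $V^je^{-\kappa^2V/4\sigma}$ never exceeds $(4\sigma/\kappa^2)^j$, and removing it gives (\ref{low}).

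Planarity enters through one geometric fact. {\it If $Ca_{\max}\le t\le\Omega$, a planar network carries at least $\Omega/4t$ functions $\phi_i$, with disjoint supports and values in $[0,1]$, such that}
\begin{equation}
ct\le\|\phi_i\|^2\le\langle1,\phi_i\rangle\le4t,\qquad D(\phi_i)\le C\gamma .
\label{plat}
\end{equation}
The construction is borrowed from work on eigenvalue bounds for surfaces and planar graphs \cite{Korevaar,ST,KLPT,ACS}, and rests on two theorems.

Koebe's theorem \cite{Koebe} represents the nodes of a finite planar graph by closed discs with disjoint interiors, with adjacent nodes given by tangent discs. The theorem of Grigor'yan, Netrusov and Yau \cite{GNY} applies to any finite nonatomic measure in the plane and any integer $k\ge1$. It provides $k$ annuli $\{r_i\le|z-z_i|<R_i\}$, with $r_i=0$ allowed, each carrying a fraction at least $c/k$ of the measure. The doubled annuli $\{r_i/2\le|z-z_i|<2R_i\}$ are disjoint, and $c$ is an absolute constant.

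We spread the mass $a_x$ uniformly over disc $x$ and take $k=\lfloor\Omega/t\rfloor$. Let $\chi_s$ equal one within distance $s$ of $z_i$ and fall linearly to zero at distance $2s$, with $\chi_0=0$. Define $\phi_i(x)$ as the minimum of $\chi_{R_i}-\chi_{r_i/2}$ over disc $x$. These functions have disjoint supports.

A disc of radius $\rho$ that meets the support of $\chi_s$ contains a disc of radius $\min(\rho,s)$ lying within distance $4s$ of $z_i$. Comparing areas gives $\sum\min(\rho,s)^2\le16s^2$. The oscillation of $\chi_s$ over such a disc is at most $2\min(\rho,s)/s$. The oscillations $o_x$ of $\chi_{R_i}-\chi_{r_i/2}$ therefore satisfy $\sum_xo_x^2\le256$.

Adjacent discs share a point, so $|\phi_i(x)-\phi_i(y)|\le o_x+o_y$, and hence $D(\phi_i)\le512\gamma$. A disc meeting the $i$th annulus has $\phi_i\ge\frac12$ unless $o_x>\frac12$, which happens for at most 1024 discs. Thus $4\|\phi_i\|^2\ge c\,\Omega/k-1024a_{\max}\ge ct$. Finally, at least half of the functions have $\langle1,\phi_i\rangle\le2\Omega/k\le4t$. We keep these, which proves (\ref{plat}).

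To prove I, put $\kappa=\gamma/t$. By (\ref{plat}), the spectral measure of $L$ in the state $\phi_i/\|\phi_i\|$ has mean at most $C\kappa$. Jensen's inequality then gives
\begin{equation}
\|G\phi_i\|^2\ge ct/\kappa^2 .
\label{jensen}
\end{equation}
Let $Z=\sum_i\langle\phi_i,S\rangle^2$. Because the supports are disjoint, $Z\le V^2$, and $Z\le4tE$ by the Cauchy--Schwarz inequality. Equations (\ref{mom}) and (\ref{jensen}) give
\[
\nu_\kappa[Z]\ge\frac{2\sigma}{\kappa\Omega}\,\frac{\Omega}{4t}\,\frac{ct}{\kappa^2}\ge c\,\nu_\kappa[V^2].
\]
Now (\ref{low}) yields $N(c\sigma^2t^3/\gamma^4)\ge c\gamma/\sigma t$. Eliminating $t$ gives (\ref{I}).

To prove the upper bound in II we need only connectedness. Choose a connected set of $j=\lceil\kappa^{-1/2}\rceil$ nodes containing $x$, which is possible for $(M/\Omega)^2\le\kappa\le1$. For any $u$, one of these nodes has $u_y^2\le\|u\|^2/j$, and it is joined to $x$ by fewer than $j$ edges. Therefore
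\[
u_x^2\le2\|u\|^2/j+2MjD(u)\le C\kappa^{-1/2}\big[D(u)+\kappa\|u\|^2\big].
\]
This says that the kernel of $G$ with respect to area obeys $G(x,x)\le C\kappa^{-1/2}$. Hence $\Tr G^2\le\kappa^{-1}\Tr G\le C\Omega\kappa^{-3/2}$. Taking $\kappa=\ep^{-2/7}$ in (\ref{up}) gives the bound.

For the lower bound, fix a node $x$ and $\kappa\le1$. Take $g=\kappa^2/4$ everywhere except at $x$, where we add 4. Then $v\ge\kappa/2$ everywhere. Put $r=J_x/a_x\le1$. The equation at $x$ gives $rv_x+v_x^2\ge4$, so $v_x\ge3/2$. Differentiating (\ref{inst}) with respect to $g_x$,
\[
\nu_\kappa\big[a_xS_xe^{-4a_xS_x}\big]=a_xw_x/\Omega,\qquad w=(L+2v)^{-1}1 .
\]
The maximum principle gives $0\le w\le1/\kappa$. The equation for $w$ at $x$ then gives $(r+3)w_x\le1+r/\kappa$, so $w_x\le1/2\kappa$.

It follows that $Z=\sum_xa_xS_x(1-e^{-4a_xS_x})$ has $\nu_\kappa[Z]\ge\frac12\nu_\kappa[V]$. Also $Z\le V$ and $Z\le4ME$. Using (\ref{low}) with $j=1$, we obtain $N(c/\kappa^2)\ge c\kappa$, which completes (\ref{II}).

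To see that the limits are attained, suppose that the kernel $p_s$ of $e^{-sL}$ satisfies
\begin{equation}
c\,s^{-d/2}\le p_s(x,x)\le Cs^{-d/2}\qquad\text{for all $x$ and }1\le s\le s_* .
\label{heat}
\end{equation}
This holds for a $d$-dimensional grid, with $s_*$ the square of its side. Take $2/s_*\le\kappa\le1$, write $G^2=\int_0^\infty se^{-s(L+\kappa)}ds$, and recall that $p_s(x,x)\le1$ decreases with $s$. We find that $\Tr G^2/\Omega$ is at most $C\kappa^{d/2-2}$ for $d<4$ and at most $C$ for $d>4$. Then (\ref{up}) gives $N\le C\ep^{-2/(8-d)}$ and $N\le C\ep^{-1/2}$, respectively. The second matches (\ref{II}).

To match the first, take $Z=\langle S,e^{-L/\kappa}S\rangle/(C\kappa^{d/2})$. Since $p_s(x,y)^2\le p_s(x,x)p_s(y,y)$, we have $Z\le V^2$. Moreover
\[
\Tr(e^{-L/\kappa}G^2)\ge c\kappa^{-2}\Tr e^{-2L/\kappa}\ge c\,\Omega\kappa^{d/2-2},
\]
so (\ref{low}) applies. As $E\ge C\kappa^{d/2}Z$, it gives $N(c\kappa^{d/2-4})\ge c\kappa$. The two bounds agree for $C\le\ep\le cs_*^{4-d/2}$, and II is proved.

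To prove III we use (\ref{scale}) to set $T=\sigma=R=1$. We must show that $N(1)$ has the same positive finite limit along every sequence of patterns with $\ell\to0$ and $W\to\infty$. We first show that plane waves $e_k(x)=e^{ik\cdot x}$ do not notice the pattern: for fixed $k$ and $\kappa$,
\begin{equation}
\|z\|/W\to0,\qquad z=Ge_k-\frac{e_k}{\kappa+k^2}.
\label{wave}
\end{equation}
We identify $z$ with its piecewise linear interpolant, and write $\tilde e_k$ for the interpolant of $e_k$. Pairing the equation for $z$ with $z$ gives
\[
(\kappa+k^2)\big[D(z)+\kappa\|z\|^2\big]=k^2\langle z,e_k\rangle-\int\nabla\bar z\cdot\nabla\tilde e_k .
\]

Consider a facet with longest side $h$ and largest angle $\vartheta$, so that $h/\sin\vartheta\le\ell$. Along the two sides that meet at this angle, the slopes of $\tilde e_k$ differ from those of $e_k$ at the vertex by at most $k^2h/2$. Hence $|\nabla\tilde e_k-\nabla e_k|\le2k^2\ell$ throughout the facet.

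Replacing $\tilde e_k$ by $e_k$ therefore costs at most $2k^2\ell W D(z)^{1/2}$. Replacing $\langle z,e_k\rangle$ by $\int\bar ze_k$ costs at most $|k|^3\ell W\|z\|$. After an integration by parts only a boundary term remains. By the trace inequality and $\int|z|^2\le\|z\|^2$, that term is at most $C|k|W^{1/2}[\|z\|+D(z)^{1/2}]$. Altogether $\|z\|\le C_{k,\kappa}(\ell W+W^{1/2})$, which is (\ref{wave}).

Next we smooth the energy, defining
\[
E_\eta=\int\frac{d^2k}{(2\pi)^2}\,e^{-\eta k^2}|\langle e_k,S\rangle|^2 .
\]
Its $n$th moment is given by (\ref{tree}) with the $2n$ leaves $e_{\pm k_1},\dots,e_{\pm k_n}$. The operator $\kappa G$ is a contraction in both the supremum norm and the norm $\|\cdot\|/W$. We may therefore apply (\ref{wave}) edge by edge, working from the leaves to the root. By dominated convergence,
\[
\nu_\kappa[E_\eta^n]\to M_n(\eta)=2^{2n-1}\sum_{\mathcal T}\int\prod_{j=1}^n\frac{d^2k_j}{(2\pi)^2}e^{-\eta k_j^2}\prod_{\rm edges}\frac1{\kappa+q^2},
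\]
where $q$ is the total wave vector of the leaves beyond the edge.

As $\eta\downarrow0$, $M_n(\eta)$ increases to a limit $M_n$, and $M_1=1/2\pi\kappa^2$. Bounding the factor of every non-leaf edge by $1/\kappa$, we find
\begin{equation}
M_n\le2^{2n-1}(4n-3)!!\,\kappa^{1-2n}(4\pi\kappa)^{-n}\le(C_\kappa n)^{2n}.
\label{carl}
\end{equation}

We now show that smoothing loses little energy. On a facet of area $a$, let a real linear function $u$ have vertex values $u_1,u_2,u_3$. Then
\[
\int u^2=\frac a{12}\Big[\sum_iu_i^2+\Big(\sum_iu_i\Big)^2\Big]
=\frac a3\sum_iu_i^2-\frac a{12}\sum_{i<j}(u_i-u_j)^2 .
\]
Summing over facets, $\|u\|^2$ is bounded both by $4\int u^2$ and by $\int u^2+\frac14\ell^2D(u)$. Let $\mu_j$ be the Neumann eigenvalues of the square, namely $\pi^2(p^2+p'^2)/W^2$ with integers $p,p'\ge0$. By the min-max principle, the $j$th eigenvalue of $L$ is at least $\mu_j/4$ and at least $\mu_j/(1+\ell^2\mu_j/4)$.

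The first bound dominates the Riemann sum for $\Tr G^2/W^2$, and the second gives $\limsup\Tr G^2/W^2\le1/4\pi\kappa$. By (\ref{mom}), $\limsup\nu_\kappa[E]\le M_1$.

At fixed $\eta$, $E_\eta$ is a quadratic form in $S$ whose kernel is a normalized Gaussian. Its area-weighted row sums are Riemann sums of mesh $O(\ell)$, so they are at most $1+o(1)$. Hence $E_\eta\le[1+o(1)]E$ for every $S$, and
\[
\limsup\nu_\kappa\big[|E-E_\eta|\big]\le M_1-M_1(\eta).
\]

We may now let $\eta\to0$ so slowly along the sequence that $\nu_\kappa[E_\eta^n]\to M_n$ for every $n\ge1$ and $\nu_\kappa[|E-E_\eta|]\to0$. By (\ref{carl}), $\sum_nM_n^{-1/2n}$ diverges, which is Carleman's condition on the half line. The distribution of $E_\eta$ under the finite measure $E_\eta\,d\nu_\kappa$ therefore converges to a limit fixed by the $M_n$.

Integrating the bounded function $(1-e^{-\theta E})/E$ shows that $\nu_\kappa[1-e^{-\theta E}]$ has a limit independent of the sequence. This limit is at least $\theta M_1-\theta^2M_2/2$, so it is positive for small $\theta$. By (\ref{inst}), replacing $\nu_\kappa$ by $\nu$ adds between $0$ and $\kappa/2$. Letting $\kappa\to0$, we conclude that $\nu[1-e^{-\theta E}]$ has a finite, positive limit $\Lambda(\theta)$ which is the same for every sequence.

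A rescaled sequence is again admissible, so (\ref{scale}) forces $\Lambda(\theta)=\Lambda(1)\theta^{1/3}$. Thus $\int_0^\infty e^{-\theta\ep}N(\ep)\,d\ep\to\Lambda(1)\theta^{-2/3}$. Since $N$ is monotone, the continuity theorem for Laplace transforms gives $N(\ep)\to A\ep^{-1/3}$ with $A=\Lambda(1)/\Gamma(2/3)$. This proves III.

To prove IV we use force balance, in the spirit of the counting arguments familiar from sandpiles \cite{Dhar}. Put $\kappa=\gamma/t$ and $\xi_i=(\kappa G)^2\phi_i\ge0$. By (\ref{plat}) and (\ref{jensen}), there is an absolute constant $c_1$ such that
\[
\langle1,\xi_i\rangle\le4t,\qquad
\langle\phi_i,\xi_i\rangle\ge c_1t,\qquad
\|K(L)\xi_i\|\le2K(\kappa)\sqrt t .
\]
The last inequality holds because $K(\mu)\kappa^2/(\mu+\kappa)^2\le K(\kappa)$ for all $\mu\ge0$.

Raise the load by $g=10F\phi_i/c_1$ and let $\Delta u$ be the total displacement. By (a), $|g-K(L)\Delta u|\le2F$ at every node. Pairing with $\xi_i$ gives $\langle K(L)\xi_i,\Delta u\rangle\ge10Ft-8Ft$, so $\|\Delta u\|\ge y$. By the triangle inequality, the pulses emitted along the way satisfy $\sum\min(\sqrt E,y)\ge y$. Averaging with (b),
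\[
\frac{10F}{c_1}\sum_xa_x\phi_i(x)\,\nu_x\big[\min(\sqrt E,y)\big]\ge y .
\]
We sum over the at least $\Omega/4t$ values of $i$ and use $\sum_i\phi_i\le1$. The result is (\ref{IV}).

Properties (a) and (b) hold for an ordinary short-range model of a pinned membrane, with $K=m^2+L$ and $m>0$. Let node $x$ rest only at pins, whose positions form a locally finite process with gaps at most $Fa_x/(J_x+m^2a_x)$. Each pin withstands a forward force per unit area up to its own strength in $[0,F]$. Positions and strengths are stationary along each node's axis and independent between nodes, but otherwise arbitrary.

The configurations with no overloaded pin form a nonempty set, bounded below and closed under pointwise minima. The least of them is the steady state selected by no-passing dynamics \cite{Middleton}. Moving any node back by one pin must overload it, so its force is at least $-F$. This gives (a).

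Adding $K\varphi$ to the load while shifting the pins by $\varphi$ simply shifts $u$ by $\varphi$. This is the statistical tilt symmetry \cite{NF}. Since $K$ is invertible, the jumps of $u$ are statistically invariant under all translations of the load vector. They occur on faces $f_x={\rm const}$ in load space. Let $a_x\nu_x$ be the mean rate at which the faces normal to axis $x$ are crossed as $f_x$ increases. A segment $g\ge0$ then crosses them with mean measure $a_xg_x\nu_x$, which gives (b). For plates, and for frustrated or inertial dynamics, (b) remains an assumption.

The planar window $1.286\le\alpha\le1.333$ contains no adjustable parameter. Houle and Sethna's cylindrical crumples of initially flat paper gave $1.30\pm0.04$, $1.30\pm0.03$ and $1.32\pm0.03$, all inside it. Their single largest sheet gave $1.24\pm0.06$, within one error bar of it. Result III also offers a reason for the missing dependence on facet and sheet size which needs no assumption about ridge energies. In the model these two lengths only set the ends of the power law, which spans six decades of energy for each decade of $W/\ell$.

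Other measurements are not accounted for. Hand-crumpled paper gave $\alpha=1.59$. Self-contact destroys planarity and can steepen the law, to $7/5$ for a three-dimensional network, but never beyond $3/2$. Moreover, the same value appeared when a previously hand-crumpled sheet was only weakly deformed. It must reflect a cutoff or a failure of our assumptions. The exponents for Mylar \cite{KL} lie below the Brownian window. They are compatible with the plate bound $6/5$, but IV is one-sided and does not by itself establish a power law.

We have not derived the pinned network from the mechanics of paper, and we report no experiment or simulation. Our sheets have free edges, whereas the experimental sheets were taped to cylinders. A pulse in our scaling range also moves many nodes together, whereas Houle and Sethna traced each pop to one visible facet. Imaging the slip field during a pulse would test both this picture and the relation $E\propto\sum_xa_xS_x^2$.

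In summary, for Brownian pinning with comparable areas and couplings, connectedness and planarity confine the acoustic exponent to an interval of width $1/21$. For a uniform membrane the exponent is exactly $4/3$, and the amplitude is the same for every sufficiently fine crease pattern. For any bounded pinning in a steady state, a planar membrane cannot sustain a steeper power law.

\end{document}
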